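\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\proof}{\noindent{\bf Proof}\quad}
\newcommand{\qed}{\hfill$\Box$\vspace{0.2cm}}

\title{\bf Decomposing complete bipartite graphs\\ into prescribed regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, with finitely many exceptions, a complete bipartite graph with parts of even size can be decomposed into any list of $2$-regular graphs that meets the obvious necessary conditions. The same is true of $K_{a,a}$ minus a perfect matching for odd $a$. The graphs in the list need not be connected, spanning or isomorphic to one another. We deduce this from a corresponding theorem for $d$-regular graphs of bounded bandwidth, in which a single infinite family of exceptions appears for each $d\geq 3$.
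\end{abstract}

\section{Introduction}

A graph $G$ is said to \emph{decompose} into graphs $F_1,\ldots,F_t$ if $E(G)$ can be partitioned into the edge sets of copies of $F_1,\ldots,F_t$. Two classical problems concern decompositions of complete graphs into $2$-regular graphs. In Alspach's problem, solved by Bryant, Horsley and Pettersson \cite{BrHoPe}, each $F_i$ is connected. In the Oberwolfach problem and its generalisations each $F_i$ is spanning. These were solved for large orders by Glock, Joos, Kim, K\"uhn and Osthus \cite{GlEtAl} and by Keevash and Staden \cite{KeSt}, and the solution has been extended to regular graphs of high degree by Kang, Methuku and Oviedo \cite{KaMeOv}. Less is known when the $F_i$ are neither connected nor spanning (see \cite{BrBuDa}, for example).

None of these results applies when $G$ is bipartite. Write $K_{a,a}-I$ for the complete bipartite graph $K_{a,a}$ with a perfect matching deleted. Decompositions into cycles of a single length were characterised for $K_{a,b}$ by Sotteau \cite{So}, and for $K_{a,a}-I$ in \cite{ArEtAl} and \cite{MaPuSh}. Chou, Fu and Huang \cite{ChFuHu} dealt with mixtures of $4$-, $6$- and $8$-cycles. Horsley \cite{Ho} allowed arbitrary even lengths $m_1\leq\cdots\leq m_t$ subject to $m_t\leq\min(a,b,3m_{t-1})$, and Asplund, Chaffee and Hammer \cite{AsChHa} carried his method over to multigraphs, again with restrictions on the longest cycles. At the spanning extreme, Piotrowski \cite{Pi} proved that for even $a$ the graph $K_{a,a}$ decomposes into copies of any one of its $2$-factors, unless $a=6$ and the $2$-factor consists of two $6$-cycles. For general graphs of bounded degree there are approximate decomposition results \cite{KiEtAl}.

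For $d\geq2$, call a pair $(a,b)$ of positive integers \emph{$d$-admissible} if $a\leq b$ and either $d$ divides both $a$ and $b$, or $a=b\equiv1\pmod d$. Put $K^*_{a,b}=K_{a,b}$ in the first case and $K^*_{a,b}=K_{a,a}-I$ in the second. Our main results are the following.

\begin{theorem}\label{TwoRegular}
There is an integer $N$ such that the following holds for every $2$-admissible pair $(a,b)$ with $a+b\geq N$. If $F_1,\ldots,F_t$ are $2$-regular graphs, then $K^*_{a,b}$ decomposes into $F_1,\ldots,F_t$ if and only if each $F_i$ is bipartite and has at most $2a$ vertices, and $|E(F_1)|+\cdots+|E(F_t)|=|E(K^*_{a,b})|$.
\end{theorem}

Thus, for all but finitely many of the graphs in Horsley's theorem, the restrictions on the lengths can be dropped, and one can also prescribe an arbitrary grouping of the cycles into families of vertex-disjoint cycles, provided each family fits in the graph.

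A graph has \emph{bandwidth} at most $w$ if its vertices can be ordered so that adjacent vertices are at most $w$ places apart. Every $2$-regular graph has bandwidth $2$, so Theorem \ref{TwoRegular} is the case $d=w=2$ of the next result.

\begin{theorem}\label{Main}
For all integers $d\geq2$ and $w\geq1$ there is an integer $N$ such that the following holds. Let $(a,b)$ be a $d$-admissible pair with $a+b\geq N$, where $a\neq2d$ if $d\geq3$. If $F_1,\ldots,F_t$ are $d$-regular graphs of bandwidth at most $w$, then $K^*_{a,b}$ decomposes into $F_1,\ldots,F_t$ if and only if each $F_i$ is bipartite and has at most $2a$ vertices, and $|E(F_1)|+\cdots+|E(F_t)|=|E(K^*_{a,b})|$.
\end{theorem}

This covers, for example, all $d$-regular bipartite graphs with components of bounded order, and all disjoint unions of bipartite prisms and M\"obius ladders. Neither the hypothesis $a\neq 2d$ nor the lower bound on $a+b$ can be omitted.

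\begin{theorem}\label{Exceptions}
\begin{itemize}
\item[(a)] For each $d\geq3$ there is a $d$-regular bipartite graph $F$ on $4d$ vertices such that no graph $K_{2d,b}$ decomposes into $F$ and copies of $K_{d,d}$.
\item[(b)] For $b\in\{4,6,8\}$, the graph $K_{4,b}$ does not decompose into one $8$-cycle and copies of the disjoint union of two $4$-cycles.
\end{itemize}
\end{theorem}

The value of $N$ given by our proof is very large, and we do not determine the exceptions with $a+b<N$. For those pairs our results do not replace the earlier ones.

The cycle switching used in \cite{Ho} does not keep vertex-disjoint cycles vertex-disjoint, so we argue differently. We first decide how each $F_i$ meets the part of size $a$. We do so in such a way that the vertices of the other part fall into boundedly many classes of almost interchangeable vertices, and we then separate the vertices of each class by an edge colouring. This last step is in the spirit of the amalgamation method of Hilton \cite{Hi}.

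\section{Preliminary Results}\label{Prelim}

In this section we restate the problem in terms of hypergraphs and prove Lemmas \ref{Batches}, \ref{Lattice} and \ref{Exchange}, which are needed in Sections \ref{Placing} and \ref{Assigning}. We write $[t]=\{1,\ldots,t\}$. Besides Hall's theorem we use three standard results.
\begin{itemize}
\item K\"onig's theorem: a bipartite multigraph of maximum degree at most $u$ has a proper edge colouring with $u$ colours.
\item Matrix rounding (see \cite{Ba}): if a real matrix has integer row and column sums, then each entry can be rounded up or down to an integer without changing these sums.
\item McDiarmid's inequality \cite{Mc}: if $Z$ is a function of $M$ independent random variables, and changing one of them changes $Z$ by at most $c$, then $\Pr(|Z-\mathbb{E}Z|\geq\lambda)\leq2\exp(-2\lambda^2/(c^2M))$.
\end{itemize}

Fix $d$ and $w$. Let $F$ be a $d$-regular bipartite graph with parts of size $k$. Its \emph{shadow} is the hypergraph whose vertex set is one part and whose edges are the neighbourhoods of the vertices of the other part, with repetitions retained. The shadow has $k$ vertices and $k$ edges, each edge is a $d$-set, and each vertex lies in $d$ edges. We call $k$ its \emph{order}. A shadow is \emph{narrow} if its vertices are ordered so that any two in a common edge are at most $2w$ places apart. A graph of bandwidth at most $w$ has a narrow shadow. Because of repetitions, we distinguish between an edge and the $d$-set that it lies \emph{on}.

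For a $d$-admissible pair $(a,b)$ put
$$n=d\lfloor a/d\rfloor,\qquad r=\lfloor b/d\rfloor .$$
The numerical conditions of Theorem \ref{Main} say that the orders of the shadows are at most $a$ and have sum $ar=nb/d$. Let $A$ and $B$ be disjoint sets of sizes $a$ and $b$. We call the elements of $B$ \emph{columns}.

\begin{lemma}\label{Shadows}
Suppose that copies of the shadows of $F_1,\ldots,F_t$ are placed on $A$ so that each vertex lies in exactly $r$ of them. Suppose also that their edges are assigned to columns so that each column receives $n/d$ pairwise disjoint edges, no two from the same shadow. Then $K^*_{a,b}$ decomposes into $F_1,\ldots,F_t$.
\end{lemma}

\proof Join each column to the vertices of the edges it receives. Each shadow yields a copy of the corresponding $F_i$, and these copies are edge-disjoint. In their union the columns have degree $n$ and the vertices of $A$ have degree $dr$, so the union is isomorphic to $K^*_{a,b}$. \qed

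\begin{lemma}\label{Batches}
Let $X$ be a nonempty finite set and let $s_1,\ldots,s_t$ be integers between $0$ and $|X|$ whose sum is divisible by $|X|$. Then $[t]$ can be partitioned into \emph{batches} of size at most $|X|$, and each $i$ can be given an $s_i$-subset of $X$, so that the subsets in each batch cover all points of $X$ equally often.
\end{lemma}

\proof Among any $|X|$ integers, some nonempty selection has sum divisible by $|X|$. Remove such selections as batches until fewer than $|X|$ indices remain, and let any remaining indices form a last batch. For each batch, lay intervals of the required lengths end to end around a cyclic ordering of $X$. \qed

A \emph{weighting} of a set $Y$ is an integer-valued function on its $d$-subsets, and the \emph{degree} of a point is the total weight of the sets containing it. A \emph{pattern} on $Y$ is a partition of $Y$ into $d$-sets, which we also view as a weighting with values $0$ and $1$. The next lemma is a simple relative of the results on integral designs in \cite{GrJu}.

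\begin{lemma}\label{Lattice}
Let $|Y|$ be a positive multiple of $d$, where $|Y|\neq2d$ if $d\geq3$. Every weighting $\omega$ of $Y$ with all degrees zero is an integer combination of patterns in which the coefficients sum to zero and have absolute value at most $c\max|\omega|$, where $c$ depends only on $d$ and $|Y|$.
\end{lemma}

\proof It suffices to show that $\omega$ lies in the group $\Lambda$ generated by the differences of patterns, since the bound then follows by fixing a basis of $\Lambda$. If $|Y|=d$ then $\omega=0$. If $d=2$ and $|Y|=4$, then complementary pairs have equal weights and the three resulting values sum to zero. So let $|Y|\geq3d$, and write $\langle e\rangle$ for the indicator of a $d$-set $e$, taken modulo $\Lambda$.

For distinct $x,x'\in Y$ and a $(d-1)$-set $Q$ avoiding both, consider $\langle Q\cup\{x\}\rangle-\langle Q\cup\{x'\}\rangle$. Two disjoint choices of $Q$ give the same value, because the two expressions differ by a difference of patterns. Any two choices of $Q$ are disjoint from a third, so the value $\delta(x,x')$ does not depend on $Q$. Putting $\delta(x,x)=0$, we have $\delta(x,x')+\delta(x',x'')=\delta(x,x'')$. Hence, for a fixed $x_0$, the element $\langle e\rangle-\sum_{x\in e}\delta(x,x_0)$ is the same for all $e$. The degrees of $\omega$ and its total weight are zero, so $\sum_e\omega(e)\langle e\rangle=0$. \qed

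The last lemma of this section makes all narrow shadows cross a cut in the same way on average.

\begin{lemma}\label{Exchange}
There are positive integers $\sigma,c_1,\ldots,c_{d-1}$, depending only on $d$ and $w$, with the following property. Let the vertex order of a narrow shadow be cut into a left part and a right part, each with at least $\sigma$ vertices, let $W$ consist of the $\sigma$ vertices on each side of the cut, and let $\frac12\leq\theta\leq1$. Then there is a random exchange of equally many vertices between the parts after which
\begin{itemize}
\item[(i)] every edge that meets both parts, or contains an exchanged vertex, lies in $W$; and
\item[(ii)] for $q\in[d-1]$, the expected number of edges with exactly $q$ vertices in the right part is $\theta c_q$.
\end{itemize}
\end{lemma}

\proof For $q\in[d-1]$ let $\beta_q$ be the number of edges with exactly $q$ vertices in the right part before the exchange. Then $0\leq\beta_q\leq2wd$. Let $\mathcal K$ be the cone of nonnegative vectors $x\in\mathbb R^d$ with $x_q\geq d^2(x_{q+1}+\cdots+x_d)$ for all $q<d$, and put
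$$\Phi(x)=\Big(x_1,\ldots,x_{d-2},\ x_{d-1}+\sum_{q=1}^d qx_q\Big)\in\mathbb R^{d-1}.$$
The map $\Phi$ is onto, so the cone $\Phi(\mathcal K)$ has nonempty interior. Let $c=(c_1,\ldots,c_{d-1})$ be a large multiple of an integer point of that interior. Then for every possible $\theta$ and $\beta$ we have $\theta c-\beta=\Phi(x)$ for some $x\in\mathcal K$. Note that $x_q\leq c_{d-1}$ for all $q$.

For each $q\in[d]$ choose $c_{d-1}$ sets of size $q$ in the left part, each contained in an edge, and call them \emph{sites}. Choose also $d^2c_{d-1}$ single vertices in the right part. If $\sigma$ is large enough, these objects can be spaced so that no edge meets two of them, and every edge meeting one of them lies in $W$ and on one side of the cut.

We select some of the sites at random so that, for each $q\in[d]$, the expected number of edges meeting a selected site in exactly $q$ vertices is $x_q$. To see that this is possible, note that a site of size $q$ contributes at least $1$ to the $q$th count, nothing to later counts, and at most $d^2$ to each earlier count. Fix the selection probabilities for sizes $d,d-1,\ldots,1$ in turn. On reaching size $q$, the expected number of selected sites of each size $q'>q$ is at most $x_{q'}$. These sites therefore contribute at most $d^2(x_{q+1}+\cdots+x_d)\leq x_q$ to the $q$th expectation, and there are enough sites of size $q$ to supply the remainder.

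Exchange the vertices of the selected sites with equally many of the chosen single vertices. The expected number of vertices moved each way is $\frac1d\sum_q qx_q$, and each single vertex moved creates $d$ edges with $d-1$ vertices in the right part. So the expectations in (ii) are given by $\beta+\Phi(x)=\theta c$. \qed

\section{Placing the Shadows}\label{Placing}

The goal of this section and the next is to prove Theorem \ref{Main} when $a$ is large and $b\leq(d+2)a$. We assume this throughout both sections, so $n\leq b\leq2dn$. Here we place the shadows on $A$ at random and record the properties of the placement in Lemmas \ref{FirstRound}, \ref{Columns} and \ref{SecondRound}.

We will choose constants $s$, $L$, $p$ and $\ell$, each depending only on $d$, $w$ and the constants before it. Asymptotic notation refers to $n\to\infty$ with these constants fixed, and is uniform in all other data. We write $x\approx x'$ for $x-x'=o(n)$.

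A disjoint union of narrow shadows is narrow, so we may merge any two shadows of order at most $a/2$. We may therefore assume that the shadows are $S_0,S_1,\ldots,S_t$, where $S_0$ may be empty, and that their orders satisfy
$$0\leq k_0\leq a/2<k_i\leq a\qquad(i\in[t]).$$
As the orders sum to $ar$, we have $n/d\leq r\leq t<2r$.

If $a=n$, put $X=A$. If $a=n+1$, write $A=X\cup\{\infty\}$ and call $r$ shadows of largest order \emph{pointed}. These will be the shadows containing $\infty$, and they include every shadow of order $a$. Let $k_i'=k_i-1$ if $S_i$ is pointed and $k_i'=k_i$ otherwise. In both cases $n/2\leq k_i'\leq n$ for $i\in[t]$, and $\sum_{i=0}^tk_i'=nr$.

Let $s$ be a multiple of $d^2$ that is large in terms of $d$, $w$ and the constants of Lemma \ref{Exchange}. Partition $X$ into \emph{cells} $X_1,\ldots,X_m$, all of size $6s$ except that $6s\leq|X_m|<12s$. Put $X_0=X_{m+1}=\emptyset$, and for $0\leq j\leq m$ call $Y_j=X_j\cup X_{j+1}$ a \emph{block}. The blocks with $j$ even partition $X$, and so do those with $j$ odd. A $d$-subset of $Y_j$ has \emph{kind} $q$ if it has exactly $q$ points in $X_{j+1}$.

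\begin{lemma}\label{Segments}
There are integers $s_{ij}$, for $0\leq i\leq t$ and $j\in[m]$, such that $\sum_js_{ij}=k_i'$, $\sum_is_{ij}=r|X_j|$, and $s\leq s_{ij}\leq|X_j|$ for $i\geq1$. Moreover, $s_{01},s_{02},\ldots$ consists of some terms equal to $4s$, at most one smaller positive term, and then zeros.
\end{lemma}

\proof The last sentence determines the $s_{0j}$, and there are enough cells because $k_0\leq a/2$. Let $D_j=(t-r)|X_j|+s_{0j}$ and $D=\sum_jD_j=\sum_{i\geq1}(n-k_i')$. The matrix with entries $|X_j|-(n-k_i')D_j/D$, for $i\in[t]$, has the required row and column sums (the subtracted term is taken to be $0$ if $D=0$). If $t=r$, the subtracted term is at most $D_j\leq\frac23|X_j|$. If $t>r$, it is at most
$$\frac n2\cdot\frac{(t-r+\frac23)|X_j|}{(t-r)n}\leq\tfrac56|X_j|.$$
So all entries lie between $s$ and $|X_j|$, and we round the matrix. \qed

\begin{lemma}\label{Lists}
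There is a constant $L$ such that each block $Y_j$ has a list of $L$ patterns with the following properties. Every pattern on $Y_j$ appears at least $30s$ times. As a multiset, the list is invariant under permutations of $X_j$ and of $X_{j+1}$. If $1\leq j<m$ and $q\in[d-1]$, then the patterns in the list contain on average $2c_q/d$ sets of kind $q$.
\end{lemma}

\proof For $j\in\{0,m\}$ use all patterns equally often. Otherwise, associate with each pattern the vector counting its sets of kinds $1,\ldots,d-1$. The zero vector occurs, and so does $s/d$ times each unit vector. As $s$ is large, $(2c_q/d)_{q\in[d-1]}$ is interior to the convex hull of these vectors. It is therefore the mean of a rational probability distribution giving positive probability to every pattern. Average this distribution over the permutations of the two cells. There are only finitely many possible pairs of cell sizes, so we can take $L$ to be a large common denominator. \qed

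We now make the following random construction.

\medskip\noindent{\bf Step 1.} Cut the vertex order of each $S_i$ into consecutive segments of sizes $s_{i1},\ldots,s_{im}$, with the following modification for pointed shadows. Share these out so that $|X_j|/d$ of them \emph{serve} each cell $X_j$. A shadow serving $X_j$ has one extra vertex in segment $j+1$ (in segment $m-1$ if $j=m$), and a middle vertex of that segment is removed from it and placed at $\infty$. Then, for each $i\in[t]$, apply Lemma \ref{Exchange} with $\theta=r/t$ at each cut between consecutive segments. As $s$ is large, the sets $W$ are disjoint from one another and from the edges through $\infty$.

\medskip\noindent{\bf Step 2.} For each $j$ apply Lemma \ref{Batches} to $X_j$ and $s_{0j},\ldots,s_{tj}$, and choose a uniformly random permutation of $X_j$ for each batch. Map segment $j$ of $S_i$ bijectively to the subset given to $i$, and then apply the permutation of its batch. The shadows are now placed on $A$, and each vertex lies in exactly $r$ of them.

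If $a=n+1$, then the shadows serving $X_j$ have $|X_j|$ edges through $\infty$ in all, and the other vertices of these edges lie in a neighbouring cell. Temporarily replace $\infty$ in these edges by the distinct points of $X_j$. We call the resulting edges \emph{$\infty$-edges}. In both cases every edge now lies in a block, and every point of $X$ lies in exactly $b$ edges. The $\infty$-edges and the edges of $S_0$ are called \emph{marked}. Each block contains fewer than $30s$ marked edges.

\medskip\noindent{\bf Step 3.} Allocate each edge to a block containing it. There is no choice for an edge meeting two cells. Each edge of $S_i$ inside $X_j$ goes to $Y_j$ with a certain probability, and otherwise to $Y_{j-1}$. Given Step 1, we choose this probability so that the incidences between $X_j$ and the edges of $S_i$ other than $\infty$-edges are shared equally between the two blocks in expectation. As $s$ is large, the probability lies in $[\frac13,\frac23]$. (In the at most one cell with $0<s_{0j}<4s$, use probability $\frac12$ for $S_0$.)

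\medskip\noindent{\bf Step 4.} Introduce $L$ even \emph{types} and $L$ odd types. For each $j$, match the entries of the list for $Y_j$ uniformly at random with the types of the same parity as $j$, and let $P_{j\tau}$ be the pattern matched with $\tau$. Then $N_\tau=\bigcup_jP_{j\tau}$ is a pattern on $X$. An edge on $e$ that is allocated to $Y_j$ is given a uniformly random type $\tau$ with $e\in P_{j\tau}$. These choices are independent, except that the marked edges allocated to a block are conditioned to have distinct types. By symmetry, an edge allocated to $Y_j$ has each of the $L$ types of that parity with overall probability $1/L$.

\medskip\noindent{\bf Step 5.} Give each block $Y_j$ a uniformly random label $(g_j,h_j)\in[\ell]^2$. Give each $i\in[t]$ a label in $[\ell]$, namely $h_j$ if $S_i$ has its $\infty$-edges in $Y_j$, and a uniformly random label if $S_i$ is not pointed. Let $J_h$ be the set of indices $i\in[t]$ with label $h$.

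\medskip
A \emph{class} is a triple $\mu=(\tau,g,h)$, where $\tau$ is a type and $g,h\in[\ell]$. There are $C=2L\ell^2$ classes, and we put $u=b/C$. Define
$$R_{\tau g}=\bigcup_{j:\,g_j=g}P_{j\tau},\qquad R_\mu=\bigcup_{j:\,(g_j,h_j)=(g,h)}P_{j\tau},$$
where $j$ has the parity of $\tau$. A marked edge of type $\tau$ allocated to $Y_j$ \emph{belongs} to the class $\mu=(\tau,g_j,h_j)$. It lies on a member of $R_\mu$, and marked edges of the same class lie on disjoint sets. Let $H_\tau$ be the bipartite multigraph with parts $N_\tau$ and $[t]$ that has an edge $ei$ for each unmarked edge of $S_i$ of type $\tau$ on $e$. We identify these two edges. The multiplicities in $H_\tau$ are at most $d$.

We regard the construction as a function of independent random variables: one for each exchange, each batch, each allocation, each list, the type of each unmarked edge, the types of the marked edges of each block, and each random label. The \emph{first round} consists of the variables for the lists, the labels, the allocations and types of marked edges, and those batches that place a vertex of $S_0$ or of an edge through $\infty$. It involves $O(1)$ batches in each cell.

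\begin{lemma}\label{FirstRound}
With probability $1-o(1)$ the outcome of the first round is such that, for each class $\mu=(\tau,g,h)$,
$$|R_{\tau g}|\approx\frac n{d\ell},\qquad|R_\mu|\approx\frac n{d\ell^2},\qquad|J_h|\approx\frac t\ell,\qquad\sum_{i\in J_h}\frac{k_i}b\approx\frac n{d\ell},$$
the number $k_{0\mu}$ of edges of $S_0$ belonging to $\mu$ satisfies $k_{0\mu}\approx k_0/C$, and, if $a=n+1$, the number of $\infty$-edges belonging to $\mu$ is $u+o(n)$.
\end{lemma}

\proof The blocks of each parity receive $k_0/2+O(1)$ edges of $S_0$ in expectation, by Step 3, and they receive $n/2+O(1)$ of the $\infty$-edges if $a=n+1$. It follows that each quantity has expectation within $O(1)$ of the stated value. Each depends on $O(n)$ variables, any one of which affects it by $O(1)$. Apply McDiarmid's inequality with $\lambda=n^{2/3}$. \qed

We next share the columns among the classes. In the following lemma, $k_{i\mu}$ will be the number of edges of $S_i$ assigned to the columns of class $\mu=(\tau,g,h)$, and $T_y$ will record which shadows with index in $J_h\cup\{0\}$ use the column $y$.

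\begin{lemma}\label{Columns}
Suppose the conclusion of Lemma \ref{FirstRound} holds. Using only the outcome of the first round, we can choose a partition of $B$ into sets $B_\mu$ of sizes $u_\mu\approx u$, integers $k_{i\mu}$ for $i\in[t]$, and sets $T_y$ for $y\in B$, and we can assign the marked edges belonging to each class $\mu=(\tau,g,h)$ to columns in $B_\mu$, so that the following hold.
\begin{itemize}
\item[(i)] For $0\leq i\leq t$ we have $k_{i\mu}\leq u_\mu$, $k_{i\mu}\approx k_i/C$ and $\sum_\mu k_{i\mu}=k_i$. Also $\sum_{i=0}^tk_{i\mu}=nu_\mu/d$.
\item[(ii)] The sets $T_y$ with $y\in B_\mu$ are subsets of $J_h\cup\{0\}$, and each $i\in J_h\cup\{0\}$ lies in exactly $k_{i\mu}$ of them. They all have size $z_\mu$ or $z_\mu+1$, for some $z_\mu\approx n/(d\ell)$.
\item[(iii)] A column $y$ receives one edge of $S_0$ if $0\in T_y$ and none otherwise. It receives at most one $\infty$-edge, and if this comes from $S_i$ then $i\in T_y$.
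\end{itemize}
\end{lemma}

\proof If $a=n$, take the $u_\mu$ as equal as possible. If $a=n+1$, let $u_\mu$ be the number of $\infty$-edges belonging to $\mu$, increased by one for a single class, and assign these edges to distinct columns of $B_\mu$. We have $k_{0\mu}\leq u_\mu$ because $k_0\leq b/2$.

Put $D_\mu=(t-n/d)u_\mu+k_{0\mu}\geq0$ and $D=\sum_\mu D_\mu=(t-n/d)b+k_0=\sum_{i\geq1}(b-k_i)$. For $i\in[t]$ obtain the $k_{i\mu}$ by rounding the matrix with entries $u_\mu-(b-k_i)D_\mu/D$ (or $u_\mu$ if $D=0$). This gives the required sums and upper bounds. Since $D_\mu-D/C=(t-n/d+1)\,o(n)$ and $(t-n/d+1)(b-k_i)\leq2D$, we also have $k_{i\mu}\approx k_i/C$.

For each class, put each $i\in J_h\cup\{0\}$ into $k_{i\mu}$ of the sets $T_y$ with $y\in B_\mu$, including those for which $y$ has received an $\infty$-edge of $S_i$. Subject to this, minimise $\sum|T_y|^2$. If $|T_y|\geq|T_{y'}|+2$, then $T_y\setminus T_{y'}$ has at least two elements, at most one of which is required to be in $T_y$. Moving another to $T_{y'}$ would reduce the sum. So the sizes differ by at most one, and their average is $n/(d\ell)+o(n)$ by Lemma \ref{FirstRound}. Finally, assign the edges of $S_0$ belonging to $\mu$ bijectively to the columns $y\in B_\mu$ with $0\in T_y$. \qed

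\begin{lemma}\label{SecondRound}
There is a constant $p$ with $0<p\leq1/(4L)$, not depending on $\ell$, such that with probability $1-o(1)$ the conclusion of Lemma \ref{FirstRound} and all of the following hold.
\begin{itemize}
\item[(i)] In each $H_\tau$, each $e\in N_\tau$ has $\ell u+o(n)$ edges to each $J_h$.
\item[(ii)] In each $H_\tau$, each $i\in[t]$ has $\ell k_i/C+o(n)$ edges to each $R_{\tau g}$.
\item[(iii)] In each $H_\tau$, each $e\in N_\tau$ has at least $p|T_y|-o(n)$ neighbours in each $T_y$.
\item[(iv)] For all $E'\subseteq N_\tau$ and $J'\subseteq[t]$, there are at least $p|E'||J'|-o(n^2)$ edges of $H_\tau$ between $E'$ and $J'$.
\item[(v)] Call distinct $i,i'\in[t]$ \emph{compatible} if, for all types $\tau$ and $\tau'$, there are at least $pn$ sets $e$ with $ei\in H_\tau$ and $ei'\in H_{\tau'}$. Then each index is compatible with all but $O(1)$ others.
\end{itemize}
\end{lemma}

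\proof We first estimate expectations.

{\bf (i)} Consider the expected number of unmarked edges on $e$ allocated to $Y_j$, as a function of $e\subseteq Y_j$. By Step 2 it is invariant under permutations of the two cells. By Step 3 its sum over the sets containing any given point is $dr/2+O(1)=b/2+O(1)$. If $1\leq j<m$ and $q\in[d-1]$, then by Step 1 its sum over the sets of kind $q$ is $rc_q=(b/2)(2c_q/d)+O(1)$. An invariant function is determined linearly by these sums. So by Lemma \ref{Lists} the expected number is $(b/2)\rho(e)+O(1)$, where $\rho(e)$ is the proportion of the list that contains $e$. Now condition on the $P_{j\tau}$. The edges on $e$ choose uniformly among $L\rho(e)$ types, and the labels are independent of Steps 1--4. Thus the expectation in (i) is $b/(2L\ell)+O(1)=\ell u+O(1)$.

{\bf (ii)} By Step 3, the blocks of each parity receive $k_i/2+O(1)$ edges of $S_i$ in expectation. So the expectation in (ii) is $k_i/(2L\ell)+O(1)=\ell k_i/C+O(1)$.

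{\bf (iii) and (iv)} Condition on an outcome of the first round satisfying Lemma \ref{FirstRound}. This fixes the sets $T_y$. Let $e\in P_{j\tau}$. For all but $O(1)$ indices $i$, the permutations placing $S_i$ in the cells of $Y_j$ are still uniformly random. With probability bounded away from zero, such an $S_i$ has an unmarked edge of the same kind as $e$ allocated to $Y_j$. For kinds $0$ and $d$ this follows from Step 3. For the other kinds it holds because the number of such edges is bounded and has mean at least $\frac12$. Such an edge is placed on $e$ and given type $\tau$ with probability bounded away from zero. So $\Pr(ei\in H_\tau)\geq p$ if $p$ is small enough, and none of these bounds involves $\ell$.

{\bf (v)} Batches have fewer than $12s$ members, so for each $i$ at most $24s$ indices share a batch with $i$ in more than half of the cells. Let $i'$ be any other index, let $X_j$ be a cell in which $i$ and $i'$ are in different batches, and fix a $d$-set $e\subseteq X_j$. The event $e\in N_\tau\cap N_{\tau'}$ has probability bounded away from zero. Given this event, so does the event that $ei\in H_\tau$ and $ei'\in H_{\tau'}$, since the two shadows are placed independently in $X_j$. Again the bounds do not involve $\ell$. So the expected number of sets counted in (v) is at least $2pn$ if $p$ is small enough.

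With the conditioning indicated, each count in (i), (ii), (iii) and (v) depends on $O(n)$ variables, each affecting it by $O(1)$. There are polynomially many such counts, so McDiarmid's inequality with $\lambda=n^{2/3}$ deals with all of them. Each count in (iv) depends on $O(n^2)$ variables, each affecting it by $O(1)$. Taking $\lambda=n^{5/3}$ gives failure probability $\exp(-\Omega(n^{4/3}))$, and there are only $2^{O(n)}$ choices of $E'$ and $J'$. \qed

We set $\ell=\lceil10d^2/p^2\rceil$ and fix an outcome for which the conclusions of Lemmas \ref{FirstRound}, \ref{Columns} and \ref{SecondRound} hold.

\section{Assigning Edges to Columns}\label{Assigning}

In this section we assign the unmarked edges to columns. Lemma \ref{Patterns} decides which $d$-sets each column will use. Lemma \ref{Patch} fills a small part of each column, which contains all of its irregularities. Lemma \ref{Split} then shares the remaining edges among the classes so that K\"onig's theorem can finish the assignment.

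\begin{lemma}\label{Patterns}
There are patterns $M_y$ on $X$, for $y\in B$, such that
\begin{itemize}
\item[(i)] for each $d$-set $e$, the number of columns $y$ with $e\in M_y$ equals the number of edges on $e$;
\item[(ii)] if $y\in B_\mu$ and $\mu=(\tau,g,h)$, then $M_y$ contains $N_\tau\setminus R_\mu$ and the sets on which the marked edges assigned to $y$ lie; and
\item[(iii)] all but $o(n)$ columns are \emph{regular}, meaning that $M_y=N_\tau$ for the type $\tau$ of their class.
\end{itemize}
\end{lemma}

\proof Begin with every column regular, and let $\omega(e)$ be the number of edges on $e$ minus the number of columns $y$ with $e\in M_y$. The weighting $\omega$ has all degrees zero and is supported on subsets of blocks. By Lemma \ref{SecondRound}(i) its values are $o(n)$.

We claim that $\omega=\sum_j\omega_j$, where $\omega_j$ is a weighting of $Y_j$ with all degrees zero and values $o(n)$. For $1\leq j<m$, take the restriction of $\omega$ to the sets meeting both $X_j$ and $X_{j+1}$. Summing the degrees of $\omega$ over $X_1\cup\cdots\cup X_j$ shows that the degrees of this restriction have sum divisible by $d$ on $X_j$, and hence also on $X_{j+1}$. Any integer vector on a cell with sum divisible by $d$ is the degree vector of a weighting of that cell with values of the same order: use one $d$-set to obtain the sum, and differences of two $d$-sets to move degree from one point to another. So we can cancel the degrees of the restriction by adding weightings of $X_j$ and $X_{j+1}$. Call the result $\omega_j$, and put $\omega_0=\omega_m=0$. What remains of $\omega$ is supported within cells and has all degrees zero. Adding its part on $X_j$ to $\omega_j$ proves the claim.

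By Lemmas \ref{Lattice} and \ref{Lists}, $\omega_j=\sum_\tau\varepsilon_{j\tau}P_{j\tau}$ for integers $\varepsilon_{j\tau}=o(n)$ with $\sum_\tau\varepsilon_{j\tau}=0$. Reserve $30s+\max_{j,\tau}|\varepsilon_{j\tau}|$ columns in each $B_\mu$. For each $j$, and each $\tau$ with $\varepsilon_{j\tau}<0$, select $|\varepsilon_{j\tau}|$ reserved columns of the class $(\tau,g_j,h_j)$ that have received no marked edge allocated to $Y_j$, and delete $P_{j\tau}$ from their patterns. Fill the resulting gaps with $\varepsilon_{j\tau'}$ copies of $P_{j\tau'}$ for each $\tau'$ with $\varepsilon_{j\tau'}>0$. This gives (i) and (ii), and only reserved columns have been changed. \qed

For each class $\mu=(\tau,g,h)$ we have $z_\mu\approx|R_{\tau g}|$. So, by adding or deleting $o(n)$ members of $N_\tau\setminus R_\mu$, we can turn $R_{\tau g}$ into a set $U_\mu$ with
$$R_\mu\subseteq U_\mu\subseteq N_\tau,\qquad|U_\mu|=z_\mu.$$
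Put $V_\mu=N_\tau\setminus U_\mu$ and choose $e_\mu\in V_\mu\setminus R_{\tau g}$. Call $e_\mu$ and the added or deleted sets \emph{exceptional} for $\mu$. There is room to make these choices so that no set is exceptional for two classes. For $y\in B_\mu$ we have $V_\mu\subseteq M_y$, and we define
$$M_y'=\begin{cases}M_y\setminus V_\mu&\text{if }|T_y|=z_\mu,\\ (M_y\setminus V_\mu)\cup\{e_\mu\}&\text{if }|T_y|=z_\mu+1.\end{cases}$$
Then $|M_y'|=|T_y|$, and the marked edges assigned to $y$ lie on distinct members of $M_y'$.

\begin{lemma}\label{Patch}
Some unmarked edges can be assigned to columns so that, counting marked edges, each column $y$ has exactly $|T_y|$ edges, one on each member of $M_y'$ and one from each $S_i$ with $i\in T_y$. Moreover, a regular column of type $\tau$ receives only edges of type $\tau$.
\end{lemma}

\proof We treat the columns one at a time. Two facts hold throughout the process.
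\begin{itemize}
\item[(A)] For each $d$-set $e$ and each $h$, at most $4dn/\ell^2$ edges on $e$ from shadows with index in $J_h$ have been used.
\item[(B)] Let $\mu=(\tau,g,h)$ and $i\in J_h$. With $o(n)$ exceptions, the used edges of $H_\tau$ between $i$ and $R_{\tau g}$ are precisely the edges of $S_i$ so far assigned to $B_\mu$.
\end{itemize}
For (A), among the classes $\mu$ with last coordinate $h$, the set $e$ lies in $U_\mu\cup\{e_\mu\}$ for at most one class of each type, and possibly one more for which it is exceptional. So the number in question is at most $(2L+1)u+o(n)\leq2b/\ell^2\leq4dn/\ell^2$. For (B), discrepancies arise only from irregular columns, exceptional sets and $\infty$-edges.

Now let $y\in B_\mu$ be the next column, where $\mu=(\tau,g,h)$. Delete from $M_y'$ and $T_y$ the at most two sets and indices accounted for by its marked edges. For each remaining set $e$ choose a type $\tau(e)$ with $e\in N_{\tau(e)}$, taking $\tau(e)=\tau$ whenever possible. Form a bipartite graph on the remaining sets and indices by joining $e$ to $i$ if $H_{\tau(e)}$ has an unused edge $ei$. It suffices to find a perfect matching in this graph.

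By Lemma \ref{SecondRound}(iii) and (A), each set has at least $pn/(d\ell)-4dn/\ell^2-o(n)$ neighbours. By Lemma \ref{SecondRound}(ii) and (B), each index has at least $n/(4L\ell)-u-o(n)$ unused edges of $H_\tau$ to $R_{\tau g}$. Here $u\leq dn/\ell^2$, the multiplicities are at most $d$, and all but $n/(d\ell^2)+o(n)$ members of $R_{\tau g}$ lie in $M_y'$. So each index has at least $pn/(d\ell)-2n/\ell^2-o(n)$ neighbours. By the choice of $\ell$, the minimum degree is at least $pn/(2d\ell)$.

If there is no perfect matching, then Hall's theorem and this degree bound give subsets $E'$ and $J'$ of the two parts, each of size at least $pn/(2d\ell)$, with no edge between them. Split $E'$ according to the value of $\tau(e)$, and apply Lemma \ref{SecondRound}(iv) and (A). The number of suitable unused edges between $E'$ and $J'$ is then at least
$$|E'|\left(\frac{p^2n}{2d\ell}-\frac{4dn}{\ell^2}\right)-o(n^2)>0,$$
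a contradiction. \qed

Let $G$ be the bipartite multigraph, with the $d$-sets as one part and $[t]$ as the other, formed by the edges of the $H_\tau$ left unused by Lemma \ref{Patch}. Say that a class $\mu=(\tau,g,h)$ is \emph{open} to $i\in[t]$ if $i\notin J_h$. Put $f_\mu(i)=k_{i\mu}$ if $\mu$ is open to $i$, and $f_\mu(i)=0$ otherwise. For a $d$-set $e$, let $f_\mu(e)$ be the number of $y\in B_\mu$ with $e\in M_y\setminus M_y'$. Thus $f_\mu(e)=u_\mu$ for $e\in V_\mu\setminus\{e_\mu\}$, and $f_\mu(e)=0$ for $e\notin V_\mu$. Lemmas \ref{Columns} and \ref{Patterns} give
\begin{equation}\label{Sums}
\sum_\mu f_\mu(v)=\deg_G(v)\ \text{ for each vertex }v,\qquad\sum_ef_\mu(e)=\sum_if_\mu(i)\ \text{ for each class }\mu.
\end{equation}

\begin{lemma}\label{Split}
The edges of $G$ can be partitioned into spanning subgraphs $G_\mu$, one for each class, such that $\deg_{G_\mu}(v)=f_\mu(v)$ for all $\mu$ and $v$.
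\end{lemma}

\proof We find an approximate solution and correct it, first at the $d$-sets and then at the indices. At the end of each stage, every edge $ei$ will lie in a class open to $i$.

{\bf Stage 1.} By Lemma \ref{SecondRound}(i), a set $e\in R_{\tau g}$ that is not exceptional has $(\ell-1)u+o(n)$ unused edges of $H_\tau$ to each $J_h$. Indeed, it lost $u+o(n)$ such edges to the class $(\tau,g,h)$ and $o(n)$ to other classes. By Lemma \ref{SecondRound}(ii) and (B), each index $i$ has $(\ell-1)k_i/C+o(n)$ unused edges of $H_\tau$ to each $R_{\tau g}$.

Put each unused edge of $H_\tau$ between $R_{\tau g}$ and $J_h$ into one of the $(\ell-1)^2$ classes $(\tau,g',h')$ with $g'\neq g$ and $h'\neq h$, independently and uniformly at random. By McDiarmid's inequality there is an outcome with the following properties.
\begin{itemize}
\item[(a)] If $v$ is an index or a set that is not exceptional, then $\deg_{G_\mu}(v)\approx f_\mu(v)$, and $\deg_{G_\mu}(v)=0$ whenever $f_\mu(v)=0$.
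\item[(b)] If $e\in V_\mu$ is not exceptional, then $G_\mu$ has $\Omega(n)$ edges from $e$ to $J_h$ for each $h$ other than the last coordinate of $\mu$.
\item[(c)] If $i$ and $i'$ are compatible, $\mu$ is open to $i$ and $\nu$ is open to $i'$, then there are $\Omega(n)$ sets $e$ with $ei\in G_\mu$ and $ei'\in G_\nu$.
\end{itemize}
To check the expectation in (c), let $\mu=(\tau,g,h)$ and $\nu=(\tau',g',h')$. Each index lost at most $n/\ell+o(n)$ edges in Lemma \ref{Patch}, and $|R_{\tau g}\cup R_{\tau'g'}|\leq n/\ell+o(n)$. So at least $pn/2$ of the sets in Lemma \ref{SecondRound}(v) retain both edges and lie outside $R_{\tau g}\cup R_{\tau'g'}$. Each of them is counted in (c) with probability at least $(\ell-1)^{-4}$.

In Stages 2 and 3 we move only $o(n)$ edges at each index, so (c) remains true. To arrange this we use a simple observation. If $o(n^2)$ choices of an index are made, each from $\Omega(n)$ candidates, and we always take a candidate chosen least often so far, then each index is chosen $o(n)$ times.

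{\bf Stage 2.} Let $e$ be an exceptional set, and suppose that it lies in $N_\tau$ for exactly $c$ types $\tau$. For each $h$, both the number of edges of $G$ from $e$ to $J_h$ and the sum of $f_\mu(e)$ over the classes with last coordinate $h$ are within $u+o(n)$ of $c(\ell-1)u$. So each is less than $\frac13\deg_G(e)$. Redistribute the edges at $e$ so that $f_\mu(e)$ of them lie in each $G_\mu$. If an edge to some $J_h$ now lies in a class with last coordinate $h$, then there is an edge at $e$ that neither goes to $J_h$ nor lies in such a class. Interchanging the classes of these two edges puts each in a class open to its index. Repeat this as often as necessary. As there are $o(n)$ exceptional sets, $o(n)$ edges move at each index.

Now let $e$ be any other set. While its degree is too large in some $G_\mu$, it is too small in some $G_\nu$, by (\ref{Sums}). Move an edge $ei$, with $\nu$ open to $i$, from $G_\mu$ to $G_\nu$. By (a) only $o(n)$ moves are needed at $e$, so by (b) there are always $\Omega(n)$ candidates for $i$, and the observation applies. All $d$-sets now have the correct degrees, and the errors at the indices are $o(n)$.

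{\bf Stage 3.} Fix classes $\kappa$ and $\kappa'$ with different last coordinates, so that at least one of them is open to each index. Take each other class $\mu$ in turn. If some index has the wrong degree in $G_\mu$, then by (\ref{Sums}) there are indices $i$ and $i'$ whose degrees in $G_\mu$ are too large and too small respectively. The class $\mu$ is open to both. Choose $\nu,\nu'\in\{\kappa,\kappa'\}$ open to $i$ and $i'$ respectively. Using the observation, choose an index $i''$ that is compatible with $i$ and $i'$ and to which $\mu$, $\kappa$ and $\kappa'$ are all open.

By (c) there are edges $ei\in G_\mu$ and $ei''\in G_\nu$. Interchange their classes. Likewise interchange the classes of two edges $e'i''\in G_\mu$ and $e'i'\in G_{\nu'}$. This transfers one unit of degree in $G_\mu$ from $i$ to $i'$. The only other degrees that change are those of indices in $G_\kappa$ and $G_{\kappa'}$. Repeating the operation corrects every class other than $\kappa$ and $\kappa'$, and uses each index $o(n)$ times.

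At this point the errors of an index in $G_\kappa$ and $G_{\kappa'}$ are $o(n)$ and have sum zero. If they are nonzero, then both classes are open to that index. So the same operation, with $\mu=\kappa$ and $\nu=\nu'=\kappa'$, corrects $G_\kappa$. Then $G_{\kappa'}$ is correct by (\ref{Sums}). \qed

\begin{lemma}\label{Balanced}
There is an integer $a_0=a_0(d,w)$ such that the conditions on $F_1,\ldots,F_t$ in Theorem \ref{Main} are sufficient for every $d$-admissible pair with $a\geq a_0$ and $b\leq(d+2)a$.
\end{lemma}

\proof Each graph $G_\mu$ given by Lemma \ref{Split} has maximum degree at most $u_\mu$, so K\"onig's theorem splits it into $u_\mu$ matchings. Each matching covers $V_\mu\setminus\{e_\mu\}$, and exactly $f_\mu(e_\mu)$ of them cover $e_\mu$. We can therefore give one matching to each $y\in B_\mu$ so that the sets it covers are exactly those of $M_y\setminus M_y'$. If $\mu=(\tau,g,h)$, these edges come from distinct shadows with index outside $J_h\cup\{0\}$, whereas the edges given to $y$ in Lemma \ref{Patch} come from distinct shadows with index in $J_h\cup\{0\}$.

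Every edge is now assigned, and each column has $n/d$ pairwise disjoint edges from distinct shadows. No column has two $\infty$-edges, so its edges remain disjoint when $\infty$ is restored. Lemma \ref{Shadows} gives the decomposition. \qed

\section{Decompositions into Regular Graphs}\label{Proofs}

In this section we prove Theorems \ref{Main} and \ref{Exceptions}. We first deal with the case in which one part has bounded size.

\begin{lemma}\label{SmallPart}
Let $a$ be a fixed positive multiple of $d$, where $a\neq2d$ if $d\geq3$. Then the conditions on $F_1,\ldots,F_t$ in Theorem \ref{Main} are sufficient for all large enough multiples $b$ of $d$.
\end{lemma}

\proof Use Lemma \ref{Batches} to place the shadows on $A$, and apply an independent uniformly random permutation of $A$ to each batch. Every vertex lies in $r$ shadows, and hence in $b$ edges. By McDiarmid's inequality we may assume that the numbers of edges on any two $d$-sets differ by $o(b)$. Take $b$ patterns on $A$, using all patterns as equally as possible, and apply Lemma \ref{Lattice} to the difference between the edge multiplicities and the sum of these patterns. We obtain integers $b_P=\Omega(b)$, one for each pattern $P$, with sum $b$, such that there are exactly $\sum_{P\ni e}b_P$ edges on each $d$-set $e$. For large $b$ we have $b_P\geq a$ for all $P$.

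Share out the edges on each $e$ so that each pattern $P$ containing $e$ gets $b_P$ of them. The edges given to $P$ form a bipartite multigraph between the members of $P$, which have degree $b_P$, and the shadows, which have degree at most $a$. K\"onig's theorem splits it into $b_P$ matchings, each covering $P$. Give each matching its own column and apply Lemma \ref{Shadows}. \qed

\noindent{\bf Proof of Theorem \ref{Main}}\quad The conditions are necessary because a regular subgraph of positive degree has equally many vertices in the two parts. For sufficiency, let $a_0$ be as in Lemma \ref{Balanced}. If $N$ is large enough, then every pair with $a<a_0$ and $a+b\geq N$ has $a\neq b$ and is covered by Lemma \ref{SmallPart}.

For $a\geq a_0$ we use induction on $b$. By Lemma \ref{Balanced} we may assume that $b>(d+2)a$, so $d$ divides $a$ and $b$. By Lemma \ref{Batches}, the shadows fall into batches, in each of which the orders sum to $ca$ for some integer $c\leq a$. The graphs of such a batch have as many edges as $K_{a,dc}$, and $dc\leq da$. So some union of batches has as many edges as $K_{a,b'}$, where $b'$ is a multiple of $d$ with $a\leq b'<(d+1)a$. Then $b-b'>a$. By induction, $K_{a,b'}$ decomposes into the graphs of these batches and $K_{a,b-b'}$ decomposes into the others. Together these give the required decomposition. \qed

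\noindent{\bf Proof of Theorem \ref{Exceptions}}\quad Given a decomposition of $K_{2d,b}$ into $d$-regular graphs, take their shadows on a part of size $2d$. Each column receives two complementary $d$-sets, from different shadows. In particular, complementary $d$-sets carry equally many edges.

{\bf (a)} Let $Q=\{0,1,\ldots,d-2\}\cup\{d\}\subseteq\mathbb Z_{2d}$. Let $F$ have two copies of $\mathbb Z_{2d}$ as its parts, with $x$ in one joined to $x'$ in the other when $x+x'\in Q$. Then $F$ is connected, and its shadow on either part consists of the translates of $Q$. Since $d\geq3$, each of $Q$ and its complement has a unique run of $d-1$ consecutive elements. This run is followed by a gap of length $1$ in $Q$ and by a gap of length $d-1$ in the complement. So the $2d$ translates of $Q$ are distinct, and none is the complement of $Q$. The shadow of $K_{d,d}$ is one $d$-set repeated $d$ times. In a decomposition, the numbers of edges on $Q$ and on its complement would therefore be congruent to $1$ and $0$ modulo $d$, which is impossible.

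{\bf (b)} The shadow of the $8$-cycle is the union of two distinct patterns $P$ and $P'$, and each other shadow is a pattern taken twice. If $x$ of the latter use $P$, then exactly $1+2x$ columns have pattern $P$. The two edges of $P$ in the shadow of the $8$-cycle need different columns, so $x\geq1$. The four edges of a doubled $P$ also need different columns, so $x\geq2$. The same applies to $P'$, and hence $b\geq10$. \qed

\end{document}
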